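# A short proof of the Michoel–Verbeure theorem on Goldstone normal coordinates in Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michoel and Verbeure showed that, in the ground states of the imperfect and the weakly interacting Bose gas, the density and order-parameter fluctuations converge to a canonical pair obeying the equations of a harmonic oscillator. We prove this for both models by one short argument. Each fluctuation operator, and its commutator with the Hamiltonian, is a linear field in a single mode plus a remainder. The remainder has to be evaluated only on the displacements of the ground state in that mode. No moment expansion or approximate Baker–Campbell–Hausdorff formula is needed.

## 1. Previous work and what is new

The theorem is due to Michoel and Verbeure [1]. Following the scheme of Goderis, Verbeure and Vets [4], their proof has five parts:

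1. an approximate Baker–Campbell–Hausdorff (BCH) formula, proved by nested commutator estimates (Appendix A);
2. a central limit theorem for one operator, proved for the imperfect gas by analysing the Wick expansions of all moments (Appendix B);
3. an induction to products of exponentials, with a positivity check (Appendix C);
4. a commutant argument deciding when two limit fields coincide (Appendix D);
5. a derivation of the dynamics for each model (Sections 3.3 and 4.3).

I know of no later simplification. The sequel [2] treats lattice spin systems, and [3] refers back to [1] for the proof. The central limit theorems of [6, 7] concern bounded one-particle observables in the mean-field and Gross–Pitaevskii regimes. They do not contain this result.

**What is new** is a proof that dispenses with parts 1–4 and obtains the dynamics from the same estimate as the central limit theorem. The moment expansion is replaced by the two-term identity (10). All limit fields act on the Hilbert space of one oscillator, so their reconstruction and identification are immediate. The proof also gives a norm approximation, and it applies to every self-adjoint realisation of the operators.

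The tools are classical. Replacing the zero mode by a number is Bogoliubov's idea [8]. Comparison by Duhamel's formula around a coherent state goes back to Hepp [5]. Step 1 below is the telescoping argument used in [7, proof of Theorem 1.1]. There it is combined with Gronwall estimates for the number of excitations, while here the vectors that occur are explicit. We use only elementary Fock-space facts, and no lemma from these papers.

## 2. Setting and theorem

### The models

Let $\Lambda\subset\mathbb R^\nu$ be the centred cube of side $L$ and volume $V$. For $k\in\frac{2\pi}{L}\mathbb Z^\nu$ put
$$a_k=V^{-1/2}\int_\Lambda e^{-ik\cdot x}a(x)\,dx,\qquad N=\sum_k a_k^*a_k,\qquad \epsilon_k=\frac{|k|^2}{2m}.$$
Both Hamiltonians of [1] have the form $H_L=K+M$, where
$$K=\sum_{k\ne0}\Big[(\epsilon_k+w_k)a_k^*a_k+\frac{w_k}{2}(a_k^*a_{-k}^*+a_{-k}a_k)\Big],\qquad M=\frac{\lambda N^2}{2V}-\mu_LN .$$
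Let $c>0$ be the condensate amplitude. As in [1], its phase is taken to be zero.

* **Model I (imperfect gas):** $\nu\ge3$ and $w=0$.
* **Model II (weakly interacting gas):** $\nu=3$, $w_k=c^2v(k)$ and $\lambda=v(0)>0$. The Fourier transform $v$ of the potential is real, even, bounded and continuous, with $\epsilon_k+2w_k>0$ for $k\neq0$.

Put
$$E_k=\sqrt{\epsilon_k(\epsilon_k+2w_k)},\qquad \kappa(k)=E_k/\epsilon_k=e^{-2\alpha(k)}.$$
Functions of $k$ also act as Fourier multipliers on $L^2(\mathbb R^\nu)$.

The theorem concerns the extremal quasi-free ground state $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Here $\Omega$ is the vacuum of a Fock field $B$ over $L^2(\mathbb R^\nu)$, and
$$a(x)=c+d(x),\qquad d=(\cosh\alpha)B+(\sinh\alpha)B^*. \tag{1}$$
In Model I we have $\kappa=1$ and $d=B$. Let $\bar\rho=\omega(N)/V$ be the total density. The chemical potential satisfies $\mu_L\to\lambda\bar\rho$. This is the condition that the condensate amplitude be stationary; [1] states it for Model I and uses it implicitly for Model II.

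### The fluctuation operators

A *test function* satisfies $f(-k,-k')=f(k,k')=\overline{f(k',k)}$, with $f(q,0)$ and $f(2q,q)$ continuous in $q\neq0$. This includes all the functions used in [1].

Fix $q\ne0$ and nonzero $q_L\in\frac{2\pi}L\mathbb Z^\nu$ with $q_L\to q$. For test functions $f,g$ define
$$\rho_L(f)=\frac1{2c\sqrt V}\sum_{k'-k=\pm q_L}f(k',k)\,a_{k'}^*a_k, \tag{2}$$
$$A_L(g)=\frac i2\Big[g(q_L,0)(a_{q_L}^*+a_{-q_L}^*)-g(0,q_L)(a_{q_L}+a_{-q_L})\Big].$$
In Model II only the terms of (2) with $k=0$ or $k'=0$ are kept, which gives the condensate density fluctuation of [1]. Put
$$F_L(f,g)=\rho_L(f)+A_L(g),\qquad \dot F_L(f,g)=E_q^{-1}\,i[H_L,F_L(f,g)].$$
As in [1], the commutator is computed from the canonical commutation relations, and its central limit defines the macroscopic dynamics.

These expressions are symmetric on the span $\mathcal D$ of the vectors obtained from $\Omega$ by polynomials and Weyl operators in finitely many modes $a_k$. For such an expression $G$, the symbol $e^{iG}$ refers to *any* self-adjoint extension. One always exists after doubling the Hilbert space, since $G\oplus(-G)$ has equal deficiency indices. Doubling changes nothing below.

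### The theorem

Let $Q,P$ be position and momentum on $L^2(\mathbb R)$. Let $\varphi$ be the ground state of $\tilde H=\frac12(Q^2+P^2)$, and put
$$\Phi(\xi)=(\operatorname{Re}\xi)\,Q+(\operatorname{Im}\xi)\,P\qquad(\xi\in\mathbb C).$$
Then
$$\langle\Phi(\xi)\varphi,\Phi(\xi')\varphi\rangle=\tfrac12\bar\xi\xi',\qquad i[\tilde H,\Phi(\xi)]=\Phi(i\xi).$$
Define
$$T_qz=\kappa(q)^{-1/2}\operatorname{Re}z+i\,\kappa(q)^{1/2}\operatorname{Im}z,\qquad \xi_q(f,g)=T_q\big(f(q,0)+ig(q,0)\big).$$
Give $F_L(f,g)$ the *label* $\xi_q(f,g)$, and give $\dot F_L(f,g)$ the label $i\xi_q(f,g)$.

**Theorem.** *The following hold in both models.*

**(a) Joint central limit.** *Let $G_1,\dots,G_n$ be operators of the form $F_L(f,g)$ or $\dot F_L(f,g)$, with labels $\xi_1,\dots,\xi_n$. As $L\to\infty$, we have $\langle G_j\Omega,G_l\Omega\rangle\to\frac12\bar\xi_j\xi_l$ and*
$$\omega\big(e^{iG_1}\cdots e^{iG_n}\big)\to\big\langle\varphi,e^{i\Phi(\xi_1)}\cdots e^{i\Phi(\xi_n)}\varphi\big\rangle=\exp\Big(-\tfrac14\sum_j|\xi_j|^2-\tfrac12\sum_{j<l}\bar\xi_j\xi_l\Big).\tag{3}$$

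**(b) Long wavelengths.** *For pairs $(f,g)$ such that $\xi_0(f,g)=\lim_{q\to0}\xi_q(f,g)$ exists, the same holds for $\lim_{q\to0}\lim_{L\to\infty}$, with the limiting labels.*

**(c) Reconstruction.** *In (a) and in (b), the operators $e^{i\Phi(\xi(f,g))}$ and the vector $\varphi$ form the GNS representation of the regular quasi-free state $e^{-|\xi(f,g)|^2/4}$ on the CCR algebra of pairs $(f,g)$. The symplectic form is $\sigma=\operatorname{Im}(\bar\xi\xi')$. Two pairs have the same limit field if and only if their difference has limiting variance zero.*

**(d) The Goldstone pair.** *In Model I take $F_L(1,0)$, $F_L(0,1)$ and $\theta=1$. In Model II take $F_L(|q|^{-1/2},0)$, $F_L(0,|q|^{1/2})$ and $\theta=(4mc^2v(0))^{1/2}$, where test functions are specified by their values at $(q,0)$. In the limit (b) these operators converge to fields $\tilde\rho,\tilde A$ with*
$$[\tilde\rho,\tilde A]=i,\qquad \|\tilde\rho\varphi\|^2=\frac1{2\theta},\qquad\|\tilde A\varphi\|^2=\frac\theta2,\qquad \tilde H=\frac{\theta^2\tilde\rho^2+\tilde A^2}{2\theta}.$$
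*Jointly with them, the corresponding operators $\dot F_L$ converge to*
$$i[\tilde H,\tilde\rho]=\theta^{-1}\tilde A,\qquad i[\tilde H,\tilde A]=-\theta\tilde\rho .$$

Thus the pair obeys closed oscillator equations and the virial relation. The time scale $1/E_q$ is of order $|q|^{-2}$ in Model I and $|q|^{-1}$ in Model II. Without the factors $|q|^{\mp1/2}$, the two variances are $1/(2\kappa(q))$ and $\kappa(q)/2$. So in Model II the density is squeezed at exactly the rate at which the order parameter diverges.

The theorem contains Propositions 2, 4–7, 9, 11 and 12 of [1] and the conclusions of its Sections 3.3 and 4.3. In particular, (b) covers all the pairs treated there. For Model I, [1] takes $f,g$ continuous, so $\xi_0$ exists. For Model II, it works on a space of pairs that contains $(|q|^{-1/2},0)$ and on which the two-point function has a limit as $q\to0$. Pairing with that element, whose label tends to $\theta^{-1/2}\ne0$, shows that $\xi_0$ exists.

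## 3. Proof

We suppress the dependence on $L$. Put
$$b=\frac{a_{q_L}+a_{-q_L}}{\sqrt2},\qquad X(z)=\frac{zb^*+\bar zb}{\sqrt2},\qquad W(z)=e^{iX(z)},$$
$$s=\frac{a_0}{c\sqrt V}-1,\qquad r=\frac NV-\bar\rho .$$
Then $b=a(u)$, where $u=\sqrt{2/V}\cos(q_L\cdot x)\,1_\Lambda$ is a real unit vector with $\int u=0$. We write $b^\#$ for $b$ or $b^*$.

Apart from (1), we need only the following second moments of the state.

**Lemma.** *As $L\to\infty$:*

*(i) $\langle u,\kappa^{\pm1}u\rangle\to\kappa(q)^{\pm1}$;*

*(ii) the vectors $s\Omega$, $s^*\Omega$ and $r\Omega$ tend to $0$.*

In Model I this is immediate, since $\kappa=1$, $s\Omega=0$, $\|s^*\Omega\|=1/(c\sqrt V)$ and $r\Omega=c^2s^*\Omega$. The computation for Model II is in Section 4.

By (1),
$$X(z)=\frac{B(h_z)+B^*(h_z)}{\sqrt2},\qquad h_z=(\operatorname{Re}z)\,\kappa^{-1/2}u+i(\operatorname{Im}z)\,\kappa^{1/2}u. \tag{4}$$
Lemma (i) therefore gives
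$$\langle X(z)\Omega,X(z')\Omega\rangle=\tfrac12\langle h_z,h_{z'}\rangle\to\tfrac12\,\overline{T_qz}\;T_qz'. \tag{5}$$
The vacuum expectation of a product of Weyl operators is
$$\omega\big(W(z_1)\cdots W(z_n)\big)=\exp\Big(-\tfrac14\sum_j\|h_{z_j}\|^2-\tfrac12\sum_{j<l}\langle h_{z_j},h_{z_l}\rangle\Big). \tag{6}$$
Hence the conclusions of (a) hold for the linear fields $X(z_j)$, with labels $T_qz_j$. We reduce the theorem to this case.

Call a family of operators $R=R_L$ **negligible** if
$$\|R\,W(\zeta)\Omega\|\to0\quad\text{as }L\to\infty,\text{ uniformly for }\zeta\text{ in bounded subsets of }\mathbb C .$$

### Step 1. Negligible terms do not affect the limit

*If $G_j=X(z_j)+R_j$ with each $R_j$ negligible, then*
$$\big\|e^{iG_1}\cdots e^{iG_n}\Omega-W(z_1)\cdots W(z_n)\Omega\big\|\to0. \tag{7}$$

Let $G=X(z)+R$ and $\psi=W(\zeta)\Omega$. For real $t$, the vector $W(tz)\psi$ equals $W(tz+\zeta)\Omega$ up to a phase, so it lies in $\mathcal D$. Therefore
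$$\frac d{dt}\,e^{i(1-t)G}W(tz)\psi=-i\,e^{i(1-t)G}R\,W(tz)\psi ,$$
and so
$$\big\|(e^{iG}-W(z))W(\zeta)\Omega\big\|\le\sup_{0\le t\le1}\|R\,W(tz+\zeta)\Omega\|\to0 . \tag{8}$$
Now replace $e^{iG_j}$ by $W(z_j)$ one factor at a time, starting from the right. At each replacement the factors to the left are unitary. Those to the right produce $W(z_{j+1}+\dots+z_n)\Omega$ up to a phase. Thus (8) bounds each of the $n$ errors, which proves (7).

### Step 2. Two kinds of negligible terms

**First kind.** *Let $S$ be $s$, $s^*$, $r$, or a scalar tending to $0$. Then $b^\#S$ is negligible.*

Write $W=W(\zeta)$. It commutes with $s$, $s^*$ and $N-b^*b$, and
$$W^*bW=b+\frac{i\zeta}{\sqrt2},\qquad W^*rW=r+\frac{X(i\zeta)+|\zeta|^2/2}{V}. \tag{9}$$
So $\psi=W^*SW\Omega$ equals $S\Omega+O(1/V)$, which tends to $0$ by Lemma (ii). Also $\psi$ has at most two $B$-quanta, because $W^*SW$ is at most quadratic in $B,B^*$.

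On such vectors $\|B^\#(h)\psi\|\le\sqrt3\,\|h\|\,\|\psi\|$. By (4) and (5), this gives $\|b^\#\psi\|\le C\|\psi\|$ with $C$ independent of $L$. Hence
$$\|b^\#SW\Omega\|=\|(W^*b^\#W)\psi\|\le(C+|\zeta|)\,\|\psi\|\to0 .$$

**Second kind.** *Let $\rho_L'(f)$ be the part of $\rho_L(f)$ with $k,k'\neq0$. Then $\rho'_L(f)$ is negligible.*

In Model II it is zero. In Model I we have $a_k\Omega=0$ for $k\ne0$. The vector $\psi=W(\zeta)\Omega$ therefore satisfies $a_{\pm q_L}\psi=\frac{i\zeta}2\psi$, and $a_k\psi=0$ for $k\notin\{0,\pm q_L\}$. Only two terms of the sum survive:
$$\rho'_L(f)\psi=\frac{i\zeta\,f(2q_L,q_L)}{4c\sqrt V}\,\big(a^*_{2q_L}+a^*_{-2q_L}\big)\psi . \tag{10}$$
The norm of this vector is $|\zeta f(2q_L,q_L)|/(c\sqrt{8V})$, which tends to $0$.

Call a linear combination of terms of these two kinds, with coefficients bounded in $L$, an **error**. Errors are negligible.

### Step 3. The operators $F_L$ and $\dot F_L$ are linear up to errors

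Put $f_L=f(q_L,0)$ and $z_L=f_L+ig(q_L,0)$. Then $z_L\to z=f(q,0)+ig(q,0)$. Substituting $a_0=c\sqrt V(1+s)$ in (2) gives the exact identity
$$F_L(f,g)=X(z_L)+\frac{f_L\,b^*s+\bar f_L\,b\,s^*}{\sqrt2}+\rho'_L(f). \tag{11}$$
Hence $F_L(f,g)=X(z)+\text{error}$, and $T_qz$ is its label.

Next we commute with $H_L=K+M$. The operator $M$ commutes with $\rho_L(f)$, which conserves the particle number. The operator $A_L(g)$ is linear in $b,b^*$, and
$$[M,b^*]=b^*\Big(\lambda r+\lambda\bar\rho-\mu_L+\frac\lambda{2V}\Big),\qquad [M,b]=-b\Big(\lambda r+\lambda\bar\rho-\mu_L-\frac\lambda{2V}\Big).$$
So $[M,F_L(f,g)]$ is an error.

The operator $K$ commutes with $s$ and $s^*$, and
$$[K,b]=-(\epsilon_{q_L}+w_{q_L})\,b-w_{q_L}b^*. \tag{12}$$
Its commutator with the middle term of (11) is therefore an error. The same holds for the last term, because in Model I
$$i[K,\rho'_L(f)]=\rho_L'(\tilde f),\qquad\tilde f(k',k)=i(\epsilon_{k'}-\epsilon_k)f(k',k),$$
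and $\tilde f$ is again a test function. For the first term, (12) gives
$$i[K,X(z_L)]=X\big(-(\epsilon_{q_L}+2w_{q_L})\operatorname{Im}z_L+i\epsilon_{q_L}\operatorname{Re}z_L\big).$$
Since $\epsilon+2w=E\kappa$ and $\epsilon=E/\kappa$, we obtain
$$\dot F_L(f,g)=X(\dot z)+\text{error},\qquad \dot z=-\kappa(q)\operatorname{Im}z+i\kappa(q)^{-1}\operatorname{Re}z .$$
Here $T_q\dot z=i\,T_qz$, which is the label of $\dot F_L(f,g)$.

### Conclusion

**(a)** By Steps 2 and 3, $G_j=X(z_j)+R_j$ with $R_j$ negligible and $T_qz_j=\xi_j$. Formula (3) follows from (5), (6) and (7). The two-point limit follows from (5), since $R_j\Omega\to0$.

**(b)** The limits in (a) are continuous functions of the labels.

**(c)** The map $(f,g)\mapsto\xi(f,g)$ is real-linear, and
$$e^{i\Phi(\xi)}e^{i\Phi(\xi')}=e^{-\frac i2\operatorname{Im}(\bar\xi\xi')}\,e^{i\Phi(\xi+\xi')}.$$
So we have a regular representation of the CCR algebra, in which $\varphi$ gives the stated state. The two pairs in (d) have labels that span $\mathbb C$ over $\mathbb R$, so $\varphi$ is cyclic. Finally, $\Phi(\xi)=\Phi(\xi')$ if and only if $\xi=\xi'$, and the limiting variance of the difference is $\frac12|\xi-\xi'|^2$.

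**(d)** In Model I, $\kappa=1$. In Model II, $|q|\kappa(q)=(|q|^2+4mc^2v(q))^{1/2}\to\theta$. In both cases the two labels tend to $\theta^{-1/2}$ and $i\theta^{1/2}$. Therefore
$$\tilde\rho=\theta^{-1/2}Q,\qquad\tilde A=\theta^{1/2}P .$$
The labels of the corresponding $\dot F_L$ tend to $i\theta^{-1/2}$ and $-\theta^{1/2}$. These give the fields $\theta^{-1}\tilde A$ and $-\theta\tilde\rho$. The remaining assertions are the standard identities for $Q$, $P$, $\tilde H$ and $\varphi$. ∎

## 4. Proof of the Lemma in Model II

We have $\kappa^2=1+4mc^2v(k)/|k|^2$. This function is continuous and positive for $k\neq0$. It tends to $\infty$ at $0$ and to $1$ at infinity. Hence $\kappa^{-1}$ is bounded, and
$$|\kappa-1|\le C\min(|k|^{-1},|k|^{-2})\in L^2(\mathbb R^3). \tag{13}$$

**(i)** Let $\chi$ be the indicator of the centred unit cube. With the unitary Fourier transform,
$$\hat u(k)=\sqrt{V/2}\,\sum_\pm\hat\chi\big(L(k\mp q_L)\big).$$
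So the mass of the probability measure $|\hat u|^2dk$ outside any neighbourhood of $\{q,-q\}$ tends to $0$. The functions $\kappa^{\pm1}$ are even and continuous at $q$, and $\kappa^{-1}$ is bounded. By Cauchy–Schwarz it therefore suffices to show that $\int\kappa^2|\hat u|^2$ stays bounded.

Choose a coordinate, say the first, with $q_1\neq0$, and take $L$ large enough that $q_{L,1}\ne0$. Let $U$ be the integral of $u$ in $x_1$ from $-\infty$. The cosine runs through a whole number of periods across $\Lambda$, so $U$ vanishes outside $\Lambda$. Also $|U|\le2\sqrt{2/V}/|q_{L,1}|$. Since $\kappa^2\le1+C/k_1^2$,
$$\int\kappa^2|\hat u|^2\,dk\le1+C\|U\|^2\le1+8C/q_{L,1}^2 ,$$
which is bounded.

**(ii)** By (1), the functions $\gamma(x-y)=\omega(d^*(x)d(y))$ and $\eta(x-y)=\omega(d(x)d(y))$ are the kernels of the multipliers
$$\sinh^2\alpha=\frac{(\kappa-1)^2}{4\kappa},\qquad\sinh\alpha\cosh\alpha=\frac{1-\kappa^2}{4\kappa}.$$
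Both multipliers are $O(|\kappa-1|)$, and the first is also $O(|\kappa-1|^2)$. By (13), $\gamma,\eta\in L^2$ and $\gamma(0)<\infty$. Now
$$s=\frac1{cV}\int_\Lambda d(x)\,dx,\qquad r=c^2(s+s^*)+\frac YV,\qquad Y=\int_\Lambda\big(d^*(x)d(x)-\gamma(0)\big)dx .$$
By Cauchy–Schwarz and the commutation relations,
$$\|s\Omega\|^2=\frac1{c^2V^2}\iint_{\Lambda^2}\gamma(x-y)\,dx\,dy\le\frac{\|\gamma\|_2}{c^2\sqrt V},\qquad\|s^*\Omega\|^2=\|s\Omega\|^2+\frac1{c^2V}.$$
Wick's rule for four fields gives
$$\|Y\Omega\|^2=V\gamma(0)+\iint_{\Lambda^2}\big(|\gamma|^2+|\eta|^2\big)(x-y)\,dx\,dy=O(V).$$
Hence $s\Omega$, $s^*\Omega$ and $r\Omega$ all tend to $0$. ∎

## 5. Two by-products

**A rate.** Consider Model I and operators of the form $F_L(f,g)$. On the vectors $W(\zeta)\Omega$, the last two terms of (11) are $O(V^{-1/2})$, and $\langle h_z,h_{z'}\rangle=\bar zz'$ exactly. If the labels are evaluated at $q_L$, then (3) holds with error $O(V^{-1/2})$.

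**The Weyl relation in norm.** Let $F_1,F_2$ be fluctuation operators with labels $\xi_1,\xi_2$. Applying (7) to $e^{iF_1}e^{iF_2}$ and to $e^{i(F_1+F_2)}$ gives
$$\Big\|\Big(e^{iF_1}e^{iF_2}-e^{-\frac i2\operatorname{Im}(\bar\xi_1\xi_2)}\,e^{i(F_1+F_2)}\Big)\Omega\Big\|\to0 .$$
This is the consequence of the approximate BCH formula on which the induction in [1] rests. Here it is a corollary.
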